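\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\mathring{H}^{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}

\title{A criterion for the localization of the principal eigenfunction in a thin cylinder with distorted ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Laplacian in a thin cylinder with a Dirichlet lateral side and curved Neumann ends, we give a necessary and sufficient condition for the principal eigenfunction to concentrate at the ends. The number of modes trapped by an end equals the number of negative squares of an explicit infinite matrix, whose first entry is the integral in the sufficient condition of Cardone, Durante and Nazarov. We also obtain a two-sided condition in closed form, a classification of profiles by their critical amplitude, and the optimal exponential rate in the asymptotics of the eigenvalues.
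\end{abstract}

\section{Introduction}

\subsection{Statement of the spectral problem}

Fix $n\geq2$, a bounded connected Lipschitz domain $\omega\subset\R^{n-1}$ and two Lipschitz profiles $H_\pm:\overline\omega\to\R$. For small $h>0$ put
\[
\Omega^h=\{x=(y,z):\ \eta=h^{-1}y\in\omega,\ -1-hH_-(\eta)<z<1+hH_+(\eta)\}.
\]
We study the Laplacian with the Dirichlet condition on the lateral side $\Sigma^h$ and the Neumann condition on the two ends, that is, the problem
\begin{equation}\label{thin}
u^h\in\Ho(\Omega^h;\Sigma^h),\qquad(\nabla u^h,\nabla v)_{\Omega^h}=\lambda^h(u^h,v)_{\Omega^h},\quad v\in\Ho(\Omega^h;\Sigma^h).
\end{equation}
All functions are real, $(\ ,\ )_D$ is the scalar product of $L^2(D)$, and $\Ho(\Omega^h;\Sigma^h)$ consists of the $H^1$ functions vanishing on $\Sigma^h$. The eigenvalues are $\lambda^h_1<\lambda^h_2\leq\dots$, and the eigenfunctions $u^h_p$ are orthonormal in $L^2(\Omega^h)$.

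Let $\mu_1<\mu_2\leq\dots$ be the Dirichlet eigenvalues of $\omega$, with orthonormal eigenfunctions $\varphi_1>0,\varphi_2,\dots$. We set
\[
\kappa_k=(\mu_k-\mu_1)^{1/2},\qquad\beta=2\mu_2^{1/2}\kappa_2^{-1}>2.
\]
Stretching a neighborhood of an end with the profile $H$ produces the semi-cylinder
\[
\Pi=\Pi(H)=\{\xi=(\eta,\zeta):\ \eta\in\omega,\ \zeta>-H(\eta)\}
\]
with the lateral side $\Sigma$ and the end $\Gamma$. The mixed problem in $\Pi$ has the essential spectrum $[\mu_1,+\infty)$. We denote by $N(H)$ the number of its eigenvalues below $\mu_1$, counted with multiplicity, and call the corresponding eigenfunctions \emph{trapped modes}.

\subsection{Conditions for the localization}

Cardone, Durante and Nazarov \cite[\S2.3]{CDN}, developing an approach of \cite{KN}, proved that $N(H)\geq1$ whenever the integral
\begin{equation}\label{J}
J(H)=\int_\omega H\,\big(|\nabla\varphi_1|^2-\mu_1\varphi_1^2\big)\,d\eta
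\end{equation}
is negative. They deduced that $u^h_1$ is then exponentially small away from the ends. Their argument gives no information if $J(H)\geq0$.

More is known for special shapes. A linear profile corresponds to one half of a broken waveguide. For the existence of trapped modes in this case, their dependence on the angle and the related thin domains, see \cite{ABGM,DLR,BV,CN}. For the closely related planar guides with a symmetric hard obstacle, conditions of existence and of absence are given in \cite{ELV,DP}, and long obstacles are treated in \cite{KPV}. The general tests \cite{P,BN} for a threshold resonance require auxiliary problems to be solved in a part of the perturbed domain. We know of no necessary and sufficient condition stated directly in terms of a general profile and of the cross-section.

Our main result is such a condition. Define the symmetric matrix $M(H)=(M_{jk})_{j,k\geq1}$ by $M_{11}=J(H)$ and
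\begin{equation}\label{M}
M_{jk}=\int_\omega\frac{e^{(\kappa_j+\kappa_k)H}}{\kappa_j+\kappa_k}\Big(\nabla\varphi_j\cdot\nabla\varphi_k+(\kappa_j\kappa_k-\mu_1)\varphi_j\varphi_k\Big)\,d\eta,\qquad(j,k)\neq(1,1).
\end{equation}
We prove that $N(H)$ is exactly the number of negative squares of $M(H)$ (Theorem \ref{th:crit}). Together with Theorem \ref{th:thin}, this gives the following alternative.
\begin{quote}
\emph{If $M(H_+)$ or $M(H_-)$ has a negative principal minor, then $u^h_1$ is exponentially localized at the ends as $h\to0$. Otherwise $u^h_1$ does not concentrate near any cross-section.}
\end{quote}
The condition of \cite{CDN} is the negativity of the first minor.

No fixed finite part of $M(H)$ is enough for all profiles (Proposition \ref{pr:spike}). We therefore add a condition in closed form. For a Lipschitz profile put
\begin{equation}\label{K}
g=-\nabla H\cdot\nabla\varphi_1,\qquad K(H)=\sum_{k\geq2}\kappa_k^{-1}(g,\varphi_k)_\omega^2,\qquad L=\|\nabla H;L^\infty(\omega)\|.
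\end{equation}
Theorem \ref{th:two} states that
\[
(1+\beta L)J(H)<K(H)\quad\Longrightarrow\quad N(H)\geq1\quad\Longrightarrow\quad\sigma J(H)<K(H),
\]
where $\sigma>0$ depends only on $\omega$ and $L$, and $\sigma=1-\beta L$ if $\beta L<1$. Thus $J(H)$ has to be compared with $K(H)$ rather than with zero.

Finally, each profile has a critical amplitude $t_*\in[0,+\infty]$ such that $N(tH)\geq1$ exactly for $t>t_*$. Theorem \ref{th:ampl} determines all profiles with $t_*=0$ and all profiles with $t_*=+\infty$. For instance, if $\omega=(0,1)$, then every profile traps a mode after sufficient stretching, except for those that are non-increasing on $[0,\frac12]$ and non-decreasing on $[\frac12,1]$.

\subsection{Plan of the paper}

Section \ref{s2} deals with the semi-cylinder and contains the new conditions. In the proof of Theorem \ref{th:crit} we split off the Dirichlet problem as in Friedlander's counting argument \cite{F}. We then prove a completeness lemma at the threshold, in the spirit of Millar's theorem on Rayleigh waves \cite{Mi}. The correction of the threshold wave in Section \ref{s23} follows an idea of Goldstone and Jaffe \cite{GJ}. Second order quantities similar to $K$ are familiar from weakly deformed waveguides \cite{BEGK}.

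In Section \ref{s3} we return to $\Omega^h$. The methods there are standard, and the link between a thin domain and the threshold behavior of its limit problem is known from \cite{G,MV}. We give short direct proofs for Lipschitz ends, with the best exponent.

Section \ref{s4} concerns sharpness. In particular, we prove that the leading term in the splitting of the first two eigenvalues does not vanish. This is left as an assumption in \cite[\S4.1]{CDN}.

\section{The boundary layer and its trapped modes}\label{s2}

\subsection{The quadratic form at the threshold}

In this subsection and the next, $H$ need only be continuous on $\overline\omega$. Let $\cC=\omega\times\R$, and let $\Ho(\Pi;\Sigma)$ be the closure in $H^1(\Pi)$ of the restrictions of functions from $C_c^\infty(\cC)$. We write
\[
Q_D(U,V)=(\nabla U,\nabla V)_D-\mu_1(U,V)_D,\qquad Q_D(U)=Q_D(U,U).
\]
By the max-min principle \cite[\S10.2]{BS}, $N(H)$ is the largest dimension of a subspace of $\Ho(\Pi;\Sigma)$ on which $Q_\Pi$ is negative definite.

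We enlarge this space so that it contains $\varphi_1$. Fix $R\geq1+\max|H|$ and put $G=\{\xi\in\Pi:\zeta<R\}$, $Z=\omega\times(R,+\infty)$. In $Z$ we decompose
\begin{equation}\label{dec}
U=f(\zeta)\varphi_1(\eta)+U^\perp,\qquad(U^\perp(\cdot,\zeta),\varphi_1)_\omega=0.
\end{equation}
Let $\cE$ be the Hilbert space of functions $U$ such that $\theta(\zeta)U\in\Ho(\Pi;\Sigma)$ for all $\theta\in C_c^\infty(\R)$ and
\[
\|U;\cE\|^2=\|U;H^1(G)\|^2+\|f';L^2(R,+\infty)\|^2+\|U^\perp;H^1(Z)\|^2<\infty.
\]
Each $U\in\cE$ is a limit of functions with bounded support that coincide with $U$ in $G$. Indeed, one cuts off $U^\perp$, and continues $f$ from a distant point linearly to zero over a sufficiently long interval. Hence the restrictions of functions from $C_c^\infty(\cC)$ are dense in $\cE$. The form $Q_\Pi$ extends continuously to $\cE$ as
\begin{equation}\label{Q}
Q(U)=Q_G(U)+\|f';L^2(R,+\infty)\|^2+Q_Z(U^\perp)=\lim_{T\to+\infty}Q_{\Pi\cap\{\zeta<T\}}(U).
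\end{equation}
By density, $N(H)$ is also the largest dimension of a subspace of $\cE$ on which $Q$ is negative definite.

Since $\mu_2>\mu_1$, the form $Q_Z(U^\perp)$ is equivalent to $\|U^\perp;H^1(Z)\|^2$. Therefore $Q\geq Q_G$ and
\begin{equation}\label{gard}
\|U;\cE\|^2\leq c\,\big(Q(U)+(1+\mu_1)\|U;L^2(G)\|^2\big).
\end{equation}
The embedding $\cE\to L^2(G)$ is compact: a layer of vertical thickness $\delta$ along $\Gamma$ contributes at most $c\delta\|U;\cE\|^2$ to the squared norm, and the rest of $G$ lies in a Lipschitz subdomain. So (\ref{gard}) shows that $N(H)$ is finite.

Let $\cE_0$ consist of those $U\in\cE$ whose extension by zero falls into $H^1_0(\cC)$ after multiplication by any $\theta\in C^\infty_c(\R)$. The Friedrichs inequality in the sections of $\cC$ gives
\begin{equation}\label{dir}
Q(U)\geq\|\partial_\zeta U;L^2(\Pi)\|^2>0,\qquad U\in\cE_0\setminus\{0\}.
\end{equation}
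The set $C_c^\infty(\Pi)$ is dense in $\cE_0$. To see this, reduce to a function with bounded support and replace it by the shift $U(\eta,\zeta-\delta)$. Then approximate the shift by functions from $C_c^\infty(\cC)$, and multiply these by a smooth cut-off function equal to $1$ for $\zeta+H\geq\delta$ and to $0$ for $\zeta+H\leq\delta/2$.

\subsection{The criterion}

The waves
\[
w_k(\xi)=e^{-\kappa_k\zeta}\varphi_k(\eta),\qquad k=1,2,\dots,
\]
belong to $\cE$ and satisfy $-\Delta w_k=\mu_1w_k$. Note that $w_1=\varphi_1$. Integration in $\zeta$ in (\ref{Q}) yields
\begin{equation}\label{gram}
Q(w_j,w_k)=M_{jk}.
\end{equation}
For $j=k=1$ we have used that $|\nabla\varphi_1|^2-\mu_1\varphi_1^2$ has mean zero. Let $\mathcal W$ be the set of finite linear combinations of the waves.

\begin{lemma}\label{lem:dense}
The set $\mathcal W+C_c^\infty(\Pi)$ is dense in $\cE$.
\end{lemma}

\textbf{Proof.} Let a continuous functional $\ell$ on $\cE$ vanish on this set. Then it vanishes on $\cE_0$, and by restriction it also acts continuously on $H^1_0(\cC)$. The distributions
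\[
\ell_k(\alpha)=\ell(\alpha(\zeta)\varphi_k(\eta)),\qquad\alpha\in C_c^\infty(\R),
\]
belong to $H^{-1}(\R)$ and are supported in $[-R,R]$. If $\theta\in C^\infty_c(\R)$ equals $1$ near $[-R,R]$, then $(1-\theta)w_k\in\cE_0$, so that
\begin{equation}\label{mom}
\ell_k(e^{-\kappa_k\zeta})=\ell(\theta w_k)=\ell(w_k)=0.
\end{equation}

We solve the equation $-\Delta v-\mu_1v=\ell$ in the whole cylinder. The form $Q_\cC$ is coercive on the subspace of functions in $H^1_0(\cC)$ that are orthogonal to $\varphi_1$ in almost every section. Hence this subspace contains $v^\perp$ such that $Q_\cC(v^\perp,\psi)=\ell(\psi)$ for all its elements $\psi$. For $k\geq2$ the coefficient $v_k=(v^\perp,\varphi_k)_\omega\in H^1(\R)$ solves $-v_k''+\kappa_k^2v_k=\ell_k$. It is thus the convolution of $\ell_k$ with $(2\kappa_k)^{-1}e^{-\kappa_k|\zeta|}$, and (\ref{mom}) gives
\[
v_k(\zeta)=(2\kappa_k)^{-1}e^{\kappa_k\zeta}\,\ell_k(e^{-\kappa_k\,\cdot})=0,\qquad\zeta<-R.
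\]
Let $v_1\in H^1_{\rm loc}(\R)$ be the solution of $-v_1''=\ell_1$ that vanishes for $\zeta<-R$. By (\ref{mom}), $v_1'=-\ell_1(1)=0$ for $\zeta>R$. Consequently $v=v_1\varphi_1+v^\perp$ vanishes for $\zeta<-R$, its restriction to $\Pi$ lies in $\cE$, and
\[
Q_\cC(v,\psi)=\ell(\psi),\qquad\psi\in C_c^\infty(\cC).
\]

In the connected open set $\{\xi\in\cC:\zeta<-H(\eta)\}$ the function $v$ solves the homogeneous Helmholtz equation. It is analytic there, and hence zero. Since $\Gamma$ has measure zero, we get $v\in\cE_0$ and, by density, $Q(v,\psi)=\ell(\psi)$ for all $\psi\in\cE$. In particular $Q(v)=\ell(v)=0$. By (\ref{dir}), $v=0$, and so $\ell=0$. $\blacksquare$

\medskip
Let $n_m$ be the number of negative eigenvalues of $M^{(m)}=(M_{jk})_{j,k=1}^m$. By (\ref{gram}), $n_m\leq n_{m+1}\leq N(H)$. Conversely, take $N(H)$ elements of $\cE$ whose Gram matrix with respect to $Q$ is negative definite. This property is stable under small perturbations. By Lemma \ref{lem:dense}, we may therefore take them in the form $w^i+\psi^i$ with $w^i\in\mathcal W$, $\psi^i\in C_c^\infty(\Pi)$. For $w\in\mathcal W$ and $\psi\in C_c^\infty(\Pi)$ we have $Q(w,\psi)=0$, whence
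\[
Q(w)=Q(w+\psi)-Q(\psi)\leq Q(w+\psi)
\]
by (\ref{dir}). Thus the Gram matrix of the $w^i$ is negative definite too, and $n_m\geq N(H)$ for large $m$. Recall that a symmetric matrix is positive semidefinite if and only if all its principal minors are nonnegative. We have proved the criterion.

\begin{theorem}\label{th:crit}
Let $H\in C(\overline\omega)$. The number of negative eigenvalues of the matrix $M^{(m)}$ given by (\ref{J}), (\ref{M}) is non-decreasing in $m$ and equals $N(H)$ for all large $m$. In particular, a trapped mode exists if and only if some principal minor of $M(H)$ is negative.
\end{theorem}

\subsection{A two-sided condition in closed form}\label{s23}

From now on $H$ is Lipschitz, and $U_\Gamma(\eta)=U(\eta,-H(\eta))$. For $U\in C_c^\infty(\cC)$ we test the equation for $\varphi_1$ with $\int_{-H}^RU\,d\zeta$. The gradient of this function is $\int_{-H}^R\nabla_\eta U\,d\zeta+U_\Gamma\nabla H$. By density we obtain
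\begin{equation}\label{green}
Q(\varphi_1,U)=Q_G(\varphi_1,U)=(g,U_\Gamma)_\omega,\quad U\in\cE;\qquad\text{in particular, }J=(g,\varphi_1)_\omega.
\end{equation}
For $v\in C_c^\infty(\cC)$ it follows that
\[
Q(\varphi_1v)=\|\varphi_1\nabla v;L^2(\Pi)\|^2+Q(\varphi_1,\varphi_1v^2)\geq(g,\varphi_1v_\Gamma^2)_\omega.
\]
Hence
\begin{equation}\label{gpos}
g\geq0\text{ in }\omega\quad\Longrightarrow\quad N(H)=0.
\end{equation}
We put $E(\psi)=\sum_{k\geq2}\kappa_k(\psi,\varphi_k)^2_\omega$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
(g,\psi)_\omega^2\leq K\,E(\psi)\qquad\text{if }(\psi,\varphi_1)_\omega=0.
\end{equation}

Let us straighten the end. For $U\in\Ho(\Pi;\Sigma)$ write $U(\eta,\zeta)=V(\eta,s)$ with $s=\zeta+H(\eta)$. Decompose $V=F(s)\varphi_1+W$, where $W(\cdot,s)$ is orthogonal to $\varphi_1$. With norms taken in $L^2(\omega\times\R_+)$, set
\[
a^2=\|\nabla_\eta W\|^2-\mu_1\|W\|^2,\qquad b=\|\partial_sV\|.
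\]
Apply the inequality $\kappa\alpha(0)^2\leq\int_0^\infty(\kappa^2\alpha^2+\alpha'^2)\,ds$ to the Fourier coefficients of $W$. This gives
\begin{equation}\label{trace}
E(U_\Gamma)\leq a^2+b^2.
\end{equation}
We have $\nabla_\eta U=\nabla_\eta V+\partial_sV\,\nabla H$ and $\nabla H\cdot\nabla_\eta V=-Fg+\nabla H\cdot\nabla_\eta W$. Integrating the term $-2Fg\,\partial_sV$ by parts in $s$, we find
\begin{gather}
Q(U)=JF(0)^2+2F(0)(g,W(\cdot,0))_\omega+a^2+b^2+\|\partial_sV\,\nabla H\|^2+2I_1+2I_2,\label{ident}\\
I_1=\int_{\omega\times\R_+}\partial_sV\,\nabla H\cdot\nabla_\eta W\,d\eta\,ds,\qquad I_2=\int_0^\infty F'(s)\,(g,W(\cdot,s))_\omega\,ds.\nonumber
\end{gather}
Here $\|\nabla_\eta W\|\leq\mu_2^{1/2}\kappa_2^{-1}a$, $\|W\|\leq\kappa_2^{-1}a$, $\|F';L^2(\R_+)\|\leq b$ and $\|g;L^2(\omega)\|\leq\mu_1^{1/2}L$. Therefore
\begin{equation}\label{I}
2|I_1|\leq\beta Lab,\qquad2|I_2|\leq\beta Lab.
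\end{equation}

\emph{Sufficiency.} Take $F=0$ and $W=\sum_{k=2}^mc_ke^{-\vartheta\kappa_ks}\varphi_k$ with $\vartheta=(1+L^2)^{-1/2}$. Then $a^2=E/(2\vartheta)$ and $b^2=\vartheta E/2$, where $E=\sum\kappa_kc_k^2$. By (\ref{ident}), (\ref{I}) and $\beta>2$,
\[
Q(U)\leq a^2+\beta Lab+(1+L^2)b^2=\Big(\sqrt{1+L^2}+\tfrac12\beta L\Big)E\leq\rho E,\qquad\rho=1+\beta L.
\]
We choose $c_k=-(\rho\kappa_k)^{-1}(g,\varphi_k)_\omega$. Then (\ref{green}) gives
\[
Q(\varphi_1+U)\leq J-\rho^{-1}\sum_{k=2}^m\kappa_k^{-1}(g,\varphi_k)^2_\omega.
\]
If $\rho J<K$, this is negative for large $m$, so that $N(H)\geq1$.

\emph{Necessity for $\beta L<1$.} Put $\sigma=1-\beta L$. From (\ref{CS})--(\ref{I}) we obtain, for every $U\in\Ho(\Pi;\Sigma)$,
\begin{equation}\label{low}
Q(U)\geq JF_0^2-2|F_0|\sqrt{K\,E(U_\Gamma)}+\sigma E(U_\Gamma)\geq(J-\sigma^{-1}K)F_0^2,\qquad F_0=(U_\Gamma,\varphi_1)_\omega.
\end{equation}
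Hence $N(H)\geq1$ implies $\sigma J<K$.

\emph{Necessity for arbitrary $L$.} Suppose that for some $L$ no $\sigma>0$ has this property. Then there are profiles $H_j$ with
\[
|\nabla H_j|\leq L,\qquad N(H_j)\geq1,\qquad K(H_j)\leq j^{-1}J(H_j).
\]
We subtract their mean values and pass to a subsequence such that $H_j\to H$ uniformly and $\nabla H_j\to\nabla H$ weakly-$*$ in $L^\infty(\omega)$. Since $|J(H_j)|\leq\mu_1^{1/2}L$, we have $K(H_j)\to0$. So the function $g$ of the limit profile is orthogonal to $\varphi_2,\varphi_3,\dots$, that is, $g=J(H)\varphi_1$. This gives $|J(H)|\varphi_1\leq L|\nabla\varphi_1|$ everywhere in $\omega$. Evaluating at a maximum point of $\varphi_1$, we conclude that $g=0$.

Take $R=2+\sup_j\max|H_j|$, and let $G_j$, $G$ correspond to $H_j$, $H$. Consider the problem in $G$ with the Dirichlet condition on the lateral side and the Neumann condition on both ends. By (\ref{green}), $\varphi_1$ is a positive eigenfunction of this problem with the eigenvalue $\mu_1$. It is therefore the principal one. Thus $Q_G\geq0$ on $\Ho(G;\Sigma)$, with equality only for multiples of $\varphi_1$.

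We claim that, for some $c_0>0$ and all large $j$,
\begin{equation}\label{coer}
Q_{G_j}(r)\geq c_0\|r;H^1(G_j)\|^2\qquad\text{if }r\in\Ho(G_j;\Sigma),\ (r_{\Gamma_j},\varphi_1)_\omega=0.
\end{equation}
Otherwise, along a subsequence, there are such functions $r_j$ of unit norm with $\limsup Q_{G_j}(r_j)\leq0$. Extend them across $\Gamma_j$ by $r_j(\eta,\zeta)=r_j(\eta,-2H_j(\eta)-\zeta)$. For large $j$ the extensions are bounded in $H^1(G')$, where $G'=\{\xi\in\cC:-H-1<\zeta<R\}$. We may assume that they converge to some $r$ weakly in $H^1(G')$ and strongly in $L^2(G')$. The limit vanishes on the lateral side.

The indicator functions of $G_j$ converge to that of $G$ almost everywhere. Hence $Q_G(r)\leq0$. Moreover, $r\neq0$ in $G$, because $(1+\mu_1)\|r_j;L^2(G_j)\|^2=1-Q_{G_j}(r_j)$. So $r$ is a nonzero multiple of $\varphi_1$ in $G$. On the other hand,
\[
\|(r_j)_{\Gamma_j}-(r_j)_\Gamma;L^2(\omega)\|\leq\max|H_j-H|^{1/2}\,\|\partial_\zeta r_j;L^2(G')\|\to0,
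\]
whence $(r_\Gamma,\varphi_1)_\omega=0$. This contradiction proves (\ref{coer}).

Applying (\ref{trace}) to $(1-\zeta-H_j)_+\,r$, we get $E(r_{\Gamma_j})\leq c\|r;H^1(G_j)\|^2$ with $c$ independent of $j$. So (\ref{coer}) yields $Q_{G_j}(r)\geq c_1E(r_{\Gamma_j})$ with a fixed $c_1>0$. Given $U\in\Ho(\Pi(H_j);\Sigma)$, we use this for $r=U-F_0\varphi_1$. Together with $Q\geq Q_{G_j}$, (\ref{green}) and (\ref{CS}), it gives (\ref{low}) for the profile $H_j$ with $\sigma=c_1$. Hence $N(H_j)=0$ for large $j$, contrary to the assumption. The following assertion is established.

\begin{theorem}\label{th:two}
Let $H$ be Lipschitz, and let $J,K,L$ be given by (\ref{J}), (\ref{K}).
\begin{enumerate}
\item If $(1+\beta L)J<K$, then $N(H)\geq1$. In particular, this holds if $J\leq0$ and $g\not\equiv0$.
\item If $N(H)\geq1$, then $\sigma J<K$, where $\sigma>0$ depends only on $\omega$ and $L$. If $\beta L<1$, one may take $\sigma=1-\beta L$.
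\end{enumerate}
\end{theorem}

For $\beta L\geq1$ our proof does not give an explicit value of $\sigma$.

\begin{remark}\rm
(a) Every non-constant Lipschitz profile with $\Delta H\leq0$ traps a mode. This includes the harmonic profiles, which are left undecided in \cite[\S2.4]{CDN}. Indeed, $(\nabla H,\nabla\psi)_\omega\geq0$ for $0\leq\psi\in H^1_0(\omega)$. The choice $\psi=\varphi_1^2$ gives $J\leq0$. If $g\equiv0$, the choice $\psi=(\max H-H)\varphi_1$ gives $\int_\omega\varphi_1|\nabla H|^2d\eta\leq0$, so that $H$ is constant.

(b) The condition $g\not\equiv0$ cannot be replaced by $H\neq{\rm const}$. If $\omega$ is an annulus and $H$ depends only on the angle, then $g\equiv0$ and $J=0$, while $N(H)=0$ by (\ref{gpos}).

(c) Let $\omega=(0,1)$ and $H=\eta+\varepsilon(\eta-\frac12)^2$ with $0<\varepsilon\leq0.3$. Here $J=\varepsilon>0$, $L=1+\varepsilon$, $\beta=4/\sqrt3$ and $(g,\varphi_2)^2_\omega=64/9$. Hence $(1+\beta L)J<1.3<64/(9\sqrt3\pi)\leq K$, and this strictly convex profile traps a mode. $\blacksquare$
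\end{remark}

\subsection{The critical amplitude}

For $t>0$ the substitution $U(\eta,\zeta)=V(\eta,\zeta/t)$ gives
\begin{equation}\label{scale}
t^{-1}Q_{\Pi(tH)}(U)=\int_{\Pi(H)}\big(|\nabla_\eta V|^2-\mu_1V^2+t^{-2}|\partial_\zeta V|^2\big)\,d\xi.
\end{equation}
As for broken strips \cite{DLR}, it follows that $N(tH)$ is non-decreasing in $t$. The set $\{t>0:N(tH)\geq1\}$ is open, so it has the form $(t_*,+\infty)$ with $t_*\in[0,+\infty]$.

The profile $tH$ has the characteristics $tJ$, $t^2K$ and $tL$. If $g\equiv0$, then $t_*=+\infty$ by (\ref{gpos}). If $g\not\equiv0$ and $J\leq0$, then $t_*=0$ by Theorem \ref{th:two}. If $J>0$, the same theorem gives a trapped mode for $t^{-1}<K/J-\beta L$ and excludes it for $t^{-1}>K/J+\beta L$.

To treat large $t$, we use the sections $\omega_s=\{\eta\in\omega:H(\eta)>s\}$ of $\Pi(H)$ by the planes $\zeta=-s$. Consider the condition
\begin{equation}\label{slice}
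\int_{\omega_s}\big(|\nabla\psi|^2-\mu_1\psi^2\big)\,d\eta\geq0\qquad\text{for all }s\in\R,\ \psi\in H^1_0(\omega).
\end{equation}
If it holds, then (\ref{scale}) is nonnegative for every $t$. Suppose it fails for some $s_0$ and some $\psi$ with $\|\psi;L^2(\omega)\|=1$. The integral in (\ref{slice}) is right-continuous in $s$, so it is at most $-\delta<0$ on a segment $[s_0,s_0+d]$. For $V=\alpha(-\zeta)\psi(\eta)$ with $\alpha\in H^1_0(s_0,s_0+d)$, the expression (\ref{scale}) does not exceed $\int(t^{-2}\alpha'^2-\delta\alpha^2)\,ds$. Hence $N(tH)\geq\pi^{-1}d\,\delta^{1/2}t-1$.

Let now $\omega=(0,1)$, so that $\mu_1=\pi^2$. Suppose that $H$ is non-increasing on $[0,\frac12]$ and non-decreasing on $[\frac12,1]$. Then either $\omega_s=\omega$, or each component of $\omega_s$ has length at most $\frac12$ and an endpoint at $0$ or $1$. The first Dirichlet--Neumann eigenvalue of such an interval is at least $\pi^2$, and (\ref{slice}) follows.

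For any other $H$ we may assume, by symmetry, that $H(\eta_1)<H(\eta_2)$ for some $0<\eta_1<\eta_2<\frac12$. Take $s$ slightly below $H(\eta_2)$. Let $\psi$ vanish to the left of a neighborhood of $\eta_1$ disjoint from $\omega_s$, and rise to $1$ within this neighborhood. There are two cases.
\begin{itemize}
\item If $H(\eta_3)<H(\eta_2)$ for some $\eta_3\in(\eta_2,1)$, we take $s>H(\eta_3)$. We keep $\psi=1$ up to a neighborhood of $\eta_3$ disjoint from $\omega_s$, where $\psi$ returns to zero.
\item Otherwise $(\eta_2,1)\subset\omega_s$. We keep $\psi=1$ up to $\frac12$ and put $\psi=\sin\pi\eta$ on $(\frac12,1)$. The last interval contributes zero to (\ref{slice}).
\end{itemize}
In both cases the integral in (\ref{slice}) is negative. Note also that $g=-\sqrt2\,\pi H'\cos\pi\eta$ vanishes identically only for constant $H$. We summarize.

\begin{theorem}\label{th:ampl}
For every Lipschitz profile $H$ there is $t_*\in[0,+\infty]$ such that, for $t>0$, $N(tH)\geq1$ if and only if $t>t_*$. Moreover:
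\begin{enumerate}
\item $t_*=0$ if and only if $J\leq0$ and $\nabla H\cdot\nabla\varphi_1\not\equiv0$.
\item If $J>0$, then $|t_*^{-1}-K/J|\leq\beta L$.
\item $t_*=+\infty$ if and only if (\ref{slice}) holds. Otherwise $N(tH)\geq ct-1$ with some $c>0$.
\item For $\omega=(0,1)$, $t_*=0$ if and only if $H$ is non-constant and $\int_0^1H\cos2\pi\eta\,d\eta\leq0$, while $t_*=+\infty$ if and only if $H$ is non-increasing on $[0,\frac12]$ and non-decreasing on $[\frac12,1]$.
\end{enumerate}
\end{theorem}

\section{Justification of the criterion in the thin cylinder}\label{s3}

\subsection{The theorem on localization}

Put $\Pi_\pm=\Pi(H_\pm)$ and $N=N(H_+)+N(H_-)$. Let $\Lambda^{(1)}\leq\dots\leq\Lambda^{(N)}<\mu_1$ be the eigenvalues of the two semi-cylinders taken together, and let $\tau_p=(\mu_1-\Lambda^{(p)})^{1/2}$.

\begin{theorem}\label{th:thin}
There are $c,h_0>0$, depending only on $\omega$ and $H_\pm$, such that the following holds for $h\in(0,h_0]$.
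\begin{enumerate}
\item If $1\leq p\leq N$, then for all $\delta\in(0,1)$
\begin{equation}\label{loc}
|h^2\lambda^h_p-\Lambda^{(p)}|\leq c\,e^{-2\tau_p/h},\qquad\|u^h_p;L^2(\Omega^h\cap\{|z|<1-\delta\})\|\leq c\,e^{-\tau_p\delta/h}.
\end{equation}
\item If $N=0$, then for all $z_1<z_2$
\begin{equation}\label{deloc}
|\lambda^h_1-h^{-2}\mu_1|\leq c,\qquad\|u^h_1;L^2(\Omega^h\cap\{z_1<z<z_2\})\|^2\leq c\,(z_2-z_1+h).
\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite[\S3]{CDN} gives the first estimate in (\ref{loc}) with any number less than $\tau_p/3$ in place of $2\tau_p$.

\subsection{Convergence of the eigenvalues}

We work in $\Omega_T=h^{-1}\Omega^h$, where $T=h^{-1}$, with the coordinates $\eta$, $s=Tz$ and $\zeta^\pm=T\mp s$. In these coordinates $\Omega_T=\Pi_+\cap\Pi_-$. The eigenvalues become $\Lambda^h_p=h^2\lambda^h_p$, and we denote by $\mathbf u_p$ the rescaled eigenfunctions, orthonormal in $L^2(\Omega_T)$. We use the same $R$ for both ends and assume that $T>2R+2$.

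Choose smooth functions $\chi_\pm(z)$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=1$ for $\pm z\geq\frac12$. The map $u\mapsto(\chi_+u,\chi_-u)$ is an isometry of $L^2(\Omega_T)$ into $L^2(\Pi_+)\oplus L^2(\Pi_-)$. Since $\chi_+\nabla\chi_++\chi_-\nabla\chi_-=0$, we have
\begin{equation}\label{ims}
\big|Q_{\Omega_T}(u)-Q_{\Pi_+}(\chi_+u)-Q_{\Pi_-}(\chi_-u)\big|\leq ch^2\|u;L^2(\Omega_T)\|^2.
\end{equation}
The max-min principle now gives
\begin{equation}\label{below}
\Lambda^h_p\geq\Lambda^{(p)}-ch^2\quad(p\leq N),\qquad\Lambda^h_{N+1}\geq\mu_1-ch^2.
\end{equation}

Let $U_1,\dots,U_N$ be the trapped modes, orthonormal in $L^2(\Pi_+)\oplus L^2(\Pi_-)$, each belonging to one of the semi-cylinders. Separation of variables for $\zeta>R$ shows that, in this semi-cylinder,
\begin{equation}\label{decay}
\|U_p;H^1(\Pi\cap\{\zeta>\varrho\})\|\leq c\,e^{-\tau_p\varrho},\qquad\varrho\geq0.
\end{equation}
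We restrict the modes to $\Omega_T$ without cutting them off. This is admissible because the ends carry the Neumann condition. By (\ref{decay}),
\[
(U_p,U_q)_{\Omega_T}\to\delta_{p,q},\qquad(\nabla U_p,\nabla U_q)_{\Omega_T}\to\Lambda^{(p)}\delta_{p,q}.
\]
Using these restrictions as trial functions and recalling (\ref{below}), we obtain $\Lambda^h_p\to\Lambda^{(p)}$ for $p\leq N$.

\subsection{The proof of Theorem \ref{th:thin} for $N\geq1$}\label{s33}

Fix $\Lambda=\Lambda^{(p)}$ and put $P=\{i:\Lambda^{(i)}=\Lambda\}$, $\epsilon=e^{-2\tau_pT}$. For $i\in P$ consider the discrepancy
\[
r_i(v)=(\nabla U_i,\nabla v)_{\Omega_T}-\Lambda(U_i,v)_{\Omega_T},\qquad v\in\Ho(\Omega_T;\Sigma).
\]
Suppose that $U_i$ belongs to $\Pi_+$; the other case is symmetric. Let $\theta$ be a cut-off function equal to $1$ for $\zeta^-\leq R$ and to $0$ for $\zeta^-\geq R+1$. Then $(1-\theta)v$ is a test function in $\Pi_+$, so $r_i(v)=r_i(\theta v)$. Since $\zeta^+=2T-\zeta^-$, the estimate (\ref{decay}) gives
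\begin{equation}\label{res}
|r_i(v)|\leq c\,\epsilon\,\|v;H^1(\Omega_T\cap\{\zeta^-<R+1\})\|.
\end{equation}

Set $B_{iq}=(U_i,\mathbf u_q)_{\Omega_T}$, so that $r_i(\mathbf u_q)=(\Lambda^h_q-\Lambda)B_{iq}$. The functions $(1+\Lambda^h_q)^{-1/2}\mathbf u_q$ are orthonormal in $H^1(\Omega_T)$. By the preceding subsection, $|\Lambda^h_q-\Lambda|\geq c(1+\Lambda^h_q)$ for $q\notin P$ and small $h$, with $c>0$. Thus (\ref{res}) and Bessel's inequality yield
\begin{equation}\label{tail}
\sum_{q\notin P}(1+\Lambda^h_q)B_{iq}^2\leq c\,\epsilon^2.
\end{equation}
Consequently the matrix $B=(B_{iq})_{i,q\in P}$ satisfies $BB^\top\to{\rm Id}$, and
\[
\Big\|\mathbf u_q-\sum_{i\in P}(B^{-1})_{qi}U_i;H^1(\Omega_T)\Big\|\leq c\,\epsilon,\qquad q\in P.
\]
With (\ref{decay}), this gives the second estimate in (\ref{loc}). Next, $r_i(U_j)=\sum_q(\Lambda^h_q-\Lambda)B_{iq}B_{jq}$. By (\ref{tail}),
\begin{equation}\label{matrix}
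\big(r_i(U_j)\big)_{i,j\in P}=BDB^\top+O(\epsilon^2),\qquad D={\rm diag}\,(\Lambda^h_q-\Lambda)_{q\in P}.
\end{equation}
The left-hand side is $O(\epsilon)$ by (\ref{res}). Hence $D=O(\epsilon)$, which is the first estimate in (\ref{loc}).

\subsection{The proof of Theorem \ref{th:thin} for $N=0$}

\begin{lemma}\label{lem:none}
If $N(H)=0$, then every $U\in\cE$, decomposed as in (\ref{dec}), satisfies
\[
\|f';L^2(R,+\infty)\|^2\leq Q(U),\qquad\|U;\cE\|^2\leq c\,\big(Q(U)+f(R)^2\big).
\]
\end{lemma}

\textbf{Proof.} We have $Q\geq0$ on $\cE$. Replacing $f$ by the constant $f(R)$ gives an element of $\cE$ on which $Q$ takes the value $Q(U)-\|f'\|^2$. This proves the first inequality.

If the second one fails, there is a normalized sequence along which $Q(U)+f(R)^2\to0$. Let $U$ be the weak limit of a subsequence. It is nonzero by (\ref{gard}) and the compactness of the embedding into $L^2(G)$. By weak lower semicontinuity, $Q(U)=0$ and $f(R)=0$. The first inequality then gives $f\equiv0$. So $U$ belongs to $\Ho(\Pi;\Sigma)$ and minimizes the Rayleigh quotient. The same is true of $|U|$, which is therefore positive in $\Pi$ by the strong maximum principle. Thus $U$ has a constant sign, contrary to $f\equiv0$. $\blacksquare$

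\medskip
The trial function $\varphi_1(\eta)\cos\pi z$, extended by zero from $|z|<\frac12$, gives $\Lambda^h_1\leq\mu_1+\pi^2h^2$. Together with (\ref{below}), this proves the first estimate in (\ref{deloc}).

By (\ref{ims}), the functions $U^\pm=\chi_\pm\mathbf u_1$ satisfy $0\leq Q_{\Pi_\pm}(U^\pm)\leq ch^2$. Their components $f_\pm$ have norm at most $1$ in $L^2(R,+\infty)$. Lemma \ref{lem:none} yields, in turn,
\[
\sup f_\pm^2\leq2\|f_\pm\|\,\|f_\pm'\|\leq ch,\qquad\|U^\pm;\cE\|^2\leq ch.
\]
The integral of $|U^\pm|^2$ over a slab of length $(z_2-z_1)T$ is thus at most $ch+ch(z_2-z_1)T$. Since $\mathbf u_1^2=|U^+|^2+|U^-|^2$, the second estimate in (\ref{deloc}) follows. $\blacksquare$

\section{Sharpness of the results}\label{s4}

\subsection{Splitting of the first two eigenvalues}

Suppose that both ends trap a mode and have the same first eigenvalue $\Lambda$. This happens, for example, if $H_+=H_-$ and $N\geq1$. The first eigenvalue of each semi-cylinder is simple, so $P=\{1,2\}$ in Section \ref{s33}. Take the modes $U_1$ in $\Pi_+$ and $U_2$ in $\Pi_-$ positive. For $\zeta^\pm>R$ they have the form
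\[
\sum_{k\geq1}C_k^\pm e^{-\nu_k\zeta^\pm}\varphi_k(\eta),\qquad\nu_k=(\mu_k-\Lambda)^{1/2},
\]
where $C_1^\pm>0$ by positivity and $\nu_1=\tau_1$.

By (\ref{res}) and (\ref{decay}), $r_i(U_i)=O(\epsilon^2)$. To compute $r_1(U_2)=r_2(U_1)$, we apply Green's formula to $U_1$ in $\Omega_T\cap\{s>0\}$ and to $U_2$ in $\Omega_T\cap\{s<0\}$. Each mode satisfies the Neumann condition on the end of its own half. Therefore
\[
r_1(U_2)=\int_\omega(U_1\partial_sU_2-U_2\partial_sU_1)\big|_{s=0}\,d\eta=-2\sum_{k\geq1}\nu_kC_k^+C_k^-e^{-2\nu_kT}=-2\tau_1C_1^+C_1^-\epsilon\,(1+o(1)).
\]
The matrix $B$ differs from an orthogonal one by $o(1)$. So (\ref{matrix}) shows that the eigenvalues of $\epsilon^{-1}D$ tend to $\mp2\tau_1C_1^+C_1^-$. We arrive at a tunneling formula of the usual type; compare \cite{BE} for a strip with two distant windows.

\begin{theorem}\label{th:split}
Let $n\geq2$, and let $\Pi_+$ and $\Pi_-$ have the same first eigenvalue $\Lambda<\mu_1$. Then, as $h\to0$,
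\[
h^2\lambda^h_p=\Lambda+(-1)^p\,2\tau_1C_1^+C_1^-\,e^{-2\tau_1/h}\,(1+o(1)),\qquad p=1,2,
\]
with $C_1^+C_1^->0$. In particular, the exponent in the first estimate (\ref{loc}) cannot be improved in general.
\end{theorem}

\subsection{Steep profiles and narrow spikes}

Let $H_0=-(\varphi_1-\frac12\max\varphi_1)_+$. This profile is Lipschitz, because its support is a compact subset of $\omega$. Its function $g$ equals $|\nabla\varphi_1|^2$ where $H_0<0$ and vanishes almost everywhere else. Hence $J(H_0)>0$, and $K(H_0)>0$ because $g$ is not a multiple of $\varphi_1$. By (\ref{gpos}), $N(tH_0)=0$ for all $t>0$, while the ratio $K/J$ of $tH_0$ is proportional to its slope $L$. So the factor $1+\beta L$ in Theorem \ref{th:two} cannot be replaced by one that is $o(L)$ as $L\to+\infty$.

Now fix $m$ and $\varepsilon>0$. Take $t>0$ so small that the profile $tH_0$ satisfies
\[
tH_0\geq-1,\qquad K<\varepsilon J,\qquad K<(1-\beta L)J.
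\]
For this profile the first inequality in (\ref{low}) extends to $\cE$ by density. It shows that $Q(U)>0$ if $U_\Gamma\neq0$. If $U_\Gamma=0$ and $U\neq0$, then $Q(U)>0$ by (\ref{dir}). Thus $M^{(m)}(tH_0)$ is positive definite.

Let $\eta_0$ be a maximum point of $\varphi_1$, and let $\mathbb B_\delta$ be the ball of radius $\delta$ in $\R^{n-1}$ centered at the origin. Take $X\in C_c^\infty(\mathbb B_1)$ with $0\leq X\leq1$ and $X=1$ on $\mathbb B_{1/2}$. For small $\delta$ we add a spike:
\[
H^\delta(\eta)=tH_0(\eta)+d\,X\big(\delta^{-1}(\eta-\eta_0)\big),\qquad d=3+2^{n-1}\mu_1^{-1}.
\]
The part $\zeta<0$ of $\Pi(H^\delta)$ lies over the ball $\eta_0+\mathbb B_\delta$. Hence $U=\min\{1,(-\zeta)_+\}$ is an admissible trial function, and
\[
Q(U)\leq|\mathbb B_\delta|-\mu_1(d-2)|\mathbb B_{\delta/2}|<0.
\]
So $N(H^\delta)\geq1$.

As $\delta\to0$, we have $M^{(m)}(H^\delta)\to M^{(m)}(tH_0)$ by dominated convergence. Moreover, $|\nabla\varphi_1|\leq c\delta$ on $\eta_0+\mathbb B_\delta$. The spike therefore changes $g$ by a uniformly bounded function supported in this ball, and $K(H^\delta)\to K(tH_0)$. This proves our last assertion.

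\begin{proposition}\label{pr:spike}
For every $\omega$, every $m\geq1$ and every $\varepsilon>0$ there is a Lipschitz profile $H$ such that $N(H)\geq1$, although $M^{(m)}(H)$ is positive definite and $K(H)<\varepsilon J(H)$. Thus the order $m$ in Theorem \ref{th:crit} cannot be chosen independently of $H$, and the constant $\sigma$ in Theorem \ref{th:two} cannot be chosen independently of $L$.
\end{proposition}

\end{document}
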